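\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\CR}{C_{\mathrm R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title[Optimal resolvent bounds]{Optimal resolvent bounds for operators\\ with iterates close to the identity}
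\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Phi_*(q)$ be the optimal Ritt-type resolvent bound for Banach space
operators with $\sup_n\|I-T^n\|\le q<2$. Badea proved that
$\Phi_*(q)=2/(\sqrt3-q)+O(1)$ as $q\uparrow\sqrt3$. We compute $\Phi_*(q)$
exactly for $\sqrt{8/3}\le q<\sqrt3$. The formula does not extend to all
$q<\sqrt3$, and $\Phi_*(1)=1+\pi/2$. We then find the sharp leading constant
at every higher threshold and an asymptotic formula as $q\uparrow2$. This
determines $\Phi_*$ up to absolute factors on the whole range $1\le q<2$, and
gives the asymptotically sharp constant in the Beurling--Kato resolvent
estimate. Finally, we remove the power-boundedness hypothesis from Badea's
sampling criterion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $T$ be a bounded operator on a nonzero complex Banach space, with
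$\sigma(T)\subset\overline\D$, and write $R(\lambda,T)=(\lambda-T)^{-1}$.
For a finite nonempty set $E\subset\T$ put
\[
 K_E(T):=\sup_{|\lambda|>1}\dist(\lambda,E)\,\|R(\lambda,T)\|,
 \qquad \CR(T):=K_{\{1\}}(T).
\]
One calls $T$ a \emph{Ritt operator} when $\CR(T)<\infty$. The operators with
$K_E(T)<\infty$ are studied by Bouabdillah and Le Merdy \cite{BLM}.

By results of Beurling \cite{Beurling} and Kato \cite{Kato}, a $C_0$-semigroup
that stays within distance $q<2$ of the identity is holomorphic. Borichev,
Gomilko and Tomilov \cite[Corollary~6.1]{BGT} obtained a discrete analogue. Let
$\cD_q$ be the class of operators, on all complex Banach spaces, such that
\[
 \sup_{n\ge1}\|I-T^n\|\le q .
\]
They showed that $T\in\cD_q$ is Ritt if $q<2$ and
$\sigma(T)\subset\D\cup\{1\}$. Badea \cite{Badea} described $\cD_q$ without
the spectral assumption. Put $Q_m=2\cos\frac{\pi}{2m}$. For $1\le q<2$, let
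$m(q)$ be the least odd $m\ge3$ with $Q_m>q$, and let $E_q$ consist of the
roots of unity of odd order less than $m(q)$. By \cite[Theorem~A]{Badea},
every $T\in\cD_q$ has $\sigma(T)\cap\T\subset E_q$, and
\[
 \Phi_*(q):=\sup\{K_{E_q}(T):T\in\cD_q\}<\infty .
\]
For $q<\sqrt3=Q_3$ this is the optimal bound for $\CR$ on $\cD_q$. The best
estimates known to us are those of \cite[Theorems~4.6, 4.8 and~4.9]{Badea}:
\begin{equation}\label{eq:known}
 \frac{4q}{3-q^2}\le\Phi_*(q)\le\frac{6+2\sqrt3}{\sqrt3-q}\quad(q<\sqrt3),
 \qquad
 \Phi_*(q)=\frac2{\sqrt3-q}+O(1)\quad(q\uparrow\sqrt3),
\end{equation}
and $\Phi_*(q)\asymp(Q_m-q)^{-1}$ as $q\uparrow Q_m$, with unspecified
constants depending on $m$. They do not give the value of $\Phi_*(q)$ for any
$q$, nor its rate of growth as $q\uparrow2$. We address both questions.

\subsection*{Exact values}
For $1\le q<\sqrt3$ put
\[
 r=\sqrt{\frac{q^2-1}2},\qquad F(q):=1+\frac q{1-r}.
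\]

\begin{theoremA}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\sqrt{8/3}\le q<\sqrt3$, then $\Phi_*(q)=F(q)$. The supremum is
attained on the two-dimensional space $\ell^1_2$.
\item One has $\Phi_*(q)\ge F(q)$ for $1\le q<\sqrt3$, with strict inequality
when $q<\sqrt{4-\sqrt5}$.
\item $\Phi_*(1)=1+\pi/2$.
\end{enumerate}
\end{theoremA}

The lower bound in \eqref{eq:known} comes from scalars. It is never optimal
for $q>1$, since $F(q)-4q/(3-q^2)=1-q/(1+r)>0$. Part (i) also shows that the
$O(1)$ term in \eqref{eq:known} converges to $1-5\sqrt3/6$. Part (ii) disproves
the natural guess that $\Phi_*=F$ on all of $[1,\sqrt3)$. We do not know the
exact value of $\Phi_*(q)$ for $1<q<\sqrt{8/3}$.

\subsection*{The whole range}
For odd $m\ge3$ let $\mathcal I_m$ be the set of odd integers $1\le d<m$
coprime to $m$, and put
\[
 c_m:=\frac{Q_m}{2m}\,\max_{d\in\mathcal I_m}\,(m^2-d^2)
 \sin\frac{\pi}{m\max\{d,\frac m2-d\}} .
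\]
Thus $c_3=2$ and $c_5=\frac{24}5\cos\frac\pi{10}\sin\frac{2\pi}{15}$.

\begin{theoremB}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each fixed odd $m\ge3$,
\[
 \Phi_*(q)=\frac{c_m}{Q_m-q}+O(1)\qquad(q\uparrow Q_m).
\]
\item With $m=m(q)$,
\[
 \Phi_*(q)\sim\max\Big\{\frac{4\pi}{3(2-q)},\ \frac{15\pi}{4m(Q_m-q)}\Big\}
 \qquad(q\uparrow2).
\]
\item With $m=m(q)$, the product $m(Q_m-q)\Phi_*(q)$ lies between two positive
absolute constants for all $1\le q<2$.
\end{enumerate}
\end{theoremB}

Two consequences are given in Section~\ref{sec:cor}. For $C_0$-semigroups
within distance $q$ of the identity, the optimal sectorial resolvent bound is
asymptotic to $\pi/(2-q)$. Also, let $N(q)$ be the least common multiple of the
orders occurring in $E_q$. Then the factor $N(q)$ in the bound for
$\CR(T^{N(q)})$ in \cite[Theorem~A(ii)]{Badea}, which is exponential in $m(q)$,
can be replaced by $O(m(q)^3)$.

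\subsection*{Sparse sequences of powers}
For an infinite set $\cN$ of positive integers, Badea introduced
\[
 \alpha(\cN):=\lim_{B\to\infty}\liminf_{t\downarrow0}\,
 \max\{|1-e^{int}|:n\in\cN,\ nt\le B\},\qquad\max\emptyset:=0 .
\]
He proved the following equivalence within the class of power bounded operators
\cite[Theorem~E]{Badea}. That restriction is unnecessary.

\begin{theoremC}
Let $1<q<2$. Then $q<\alpha(\cN)$ if and only if every bounded operator $T$,
on every complex Banach space, with $\sup_{n\in\cN}\|I-T^n\|\le q$ and
$\sigma(T)\cap\T\subset\{1\}$ is a Ritt operator.
\end{theoremC}

\subsection*{Methods}
Passing from the resolvent of $T^n$ to that of $T$ by factorisation is the
method of \cite{Kato,BGT,Badea}. From \cite{Badea} we also take the extremal
scalars below $\sqrt3$, the convex hull argument for their powers, and the
idea of balancing two displacement bounds by a polynomial. Theorem~A(i) rests
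on a new identity, which writes a normalised resolvent as a convex combination
involving itself. Theorem~B(ii) combines a nearly contractive approximation of
an averaging operator with a covering by Farey intervals. At $q=1$ we use
fractional powers, as in \cite{BDG} and \cite[Section~7]{Badea}. The resulting
absolutely continuous calculus is close in spirit to deLaubenfels's work on
operators all of whose powers are accretive \cite{deL}.

\subsection*{Organisation}
After the preliminaries of Section~\ref{sec:prelim}, Theorem~A is proved in
Section~\ref{sec:exact}, Theorem~B in Sections~\ref{sec:thresholds}
and~\ref{sec:two}, and Theorem~C in Section~\ref{sec:sampling}.

\subsection*{Notation}
$\D$ and $\T$ denote the open unit disc and its boundary. Scalars are regarded
as operators on $\C$. We write $\|f\|_1$ for the sum of the moduli of the
coefficients of a polynomial $f$.

\section{Preliminaries}\label{sec:prelim}

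\subsection{Resolvent estimates}
Let $T\in\cD_q$ with $q\le2$. Then $\|T^n\|\le3$, so
\begin{equation}\label{eq:neumann}
 \|R(\lambda,T)\|\le\frac3{|\lambda|-1}\qquad(|\lambda|>1).
\end{equation}
If $\|I-T^n\|\le q<|1-\lambda^n|$, the Neumann series and the factorisation of
$\lambda^n-z^n$ give $\lambda\notin\sigma(T)$ and
\begin{equation}\label{eq:factor}
 R(\lambda,T)=\sum_{j=0}^{n-1}\lambda^{n-1-j}T^jR(\lambda^n,T^n),\qquad
 \|R(\lambda^n,T^n)\|\le\frac1{|1-\lambda^n|-q}.
\end{equation}
By \cite[Proposition~2.3]{Badea}, a power bounded $T$ with
$\sigma(T)\cap\T\subset\{1\}$ satisfies
\begin{equation}\label{eq:boundary}
 \CR(T)=\sup_{\xi\in\T\setminus\{1\}}|\xi-1|\,\|R(\xi,T)\| .
\end{equation}
The class $\cD_q$ is stable under passage to the complex conjugate space.
Hence a bound valid on $\cD_q$ at $\lambda$ is also valid at $\bar\lambda$.

\begin{lemma}[damping]\label{lem:damp}
Let $1<q<2$, $\xi\in\T$ and $h>0$. If $|1-\xi^k|\le q+kh$ for all $k\ge1$,
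then $\Phi_*(q)\ge(q-1)\dist(\xi,E_q)/h$.
\end{lemma}

\begin{proof}
Put $a=e^{-h/(q-1)}\xi$. Convexity gives
\[
 |1-a^k|\le1+|a|^k(|1-\xi^k|-1)\le1+e^{-kh/(q-1)}(q-1+kh)\le q .
\]
So $a\in\cD_q$, and $K_{E_q}(a)\ge\dist(\xi,E_q)/(1-|a|)$.
\end{proof}

\subsection{Roots of unity of odd order}
Let $m\ge3$ be odd and $\vartheta=\pi/(2m)$. For $d\in\mathcal I_m$, let
$\zeta_d$ be the root of unity of order $m$ with $\zeta_d^d=e^{2\pi i/m}$.
Every root of order $m$ is some $\zeta_d$ or $\bar\zeta_d$, because one of
$d$ and $m-d$ is odd. The integers $n_\pm=(m\pm d)/2$ are coprime. Since
$\zeta_d^{n_\pm}$ is the unique $m$-th root of unity with square
$e^{\pm4i\vartheta}$,
\begin{equation}\label{eq:npm}
 \zeta_d^{n_\pm}=-e^{\pm2i\vartheta},\qquad
 1-\zeta_d^{n_\pm}=Q_me^{\pm i\vartheta}.
\end{equation}
All other $m$-th roots of unity are at angular distance at least $6\vartheta$
from $-1$.

\begin{lemma}\label{lem:dist}
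If $m(q)=m$, then
$\displaystyle\dist(\zeta_d,E_q)=2\sin\frac{\pi}{m\max\{d,\frac m2-d\}}$.
\end{lemma}

\begin{proof}
Write $\zeta_d=e^{2\pi ip/m}$, so that $pd\equiv1\pmod m$. For odd $e<m$ and
an integer $k$ we have $|p/m-k/e|=j/(me)$, where $j\ge1$ and
$e\equiv\pm jd\pmod m$. Every such pair $(j,e)$ occurs, so we must maximise
$e/j$. The value $j=1$ forces $e=d$, and $j=2$ forces $e=|m-2d|$. The better
of these gives $\max\{d,\frac m2-d\}\ge m/4$, so $j\ge4$ cannot improve on it.
If $j=3$, then either $3d<m$ and $e=3d$, or $e/3<m/3\le d$.
\end{proof}

\section{Exact values below $\sqrt3$}\label{sec:exact}

Fix $1\le q<\sqrt3$. Define $\phi\in[0,\pi/3)$ by $q^2=5-4\cos\phi$, and put
$a=e^{i\phi}-1$ and $\omega=e^{-i\phi}$. Then
\[
 |a|=r,\qquad|1-a|=|1-a^2|=q .
\]
This is the scalar of \cite[Theorem~4.6]{Badea}. As observed there,
$a^3=r^2+(1-r^2)a^2$, so all powers of $a$ lie in
$\operatorname{conv}\{1,a,a^2\}$ and $a\in\cD_q$. Put
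\[
 u(z)=\frac{1-z}{1-a},\qquad
 v(z)=\frac{1-z^2}{1-a^2}=\omega(1+z)u=2\omega u+(1-2\omega)u^2 .
\]
Both $u(T)$ and $v(T)$ are contractions when $T\in\cD_q$. For
$\xi\in\T\setminus\{1\}$ put
\[
 S(z)=\frac{1-z}{\xi-z},\qquad Z=\frac{1-a}{1-\xi},\qquad
 g=\frac S{S(a)}=\frac{(1-Z)u}{1-Zu}.
\]
Then $(\xi-1)R(\xi,T)=I-S(T)$. Moreover $|S(a)|\le q/(1-r)$, with equality
when $a=r\xi$.

\subsection{Lower bounds}

\begin{proposition}\label{prop:lower}
Some $T\in\cD_q$ on $\ell^1_2$ has $\CR(T)\ge F(q)$. If
$1<q<\sqrt{4-\sqrt5}$, then $\Phi_*(q)>F(q)$.
\end{proposition}

\begin{proof}
Choose $\xi\in\T\setminus\{1\}$ with $a=r\xi$. Let $P(x_1,x_2)=(0,x_1+x_2)$, a
projection of norm one on $\ell^1_2$, and let $T=I-(1-a)P$. Then
$I-T^n=(1-a^n)P$, so $T\in\cD_q$. Also $I-S(T)$ sends $(1,0)$ to $(1,-S(a))$,
which has norm $F(q)$.

Now let $1<q<\sqrt{4-\sqrt5}$, that is, $0<\phi<\pi/5$. The number
$1-Z=(1-r)\xi/(\xi-1)$ has argument $(\phi-\pi)/4<-\phi$. It therefore lies
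outside the cone spanned by $1$ and $\omega$, and there is $\kappa\in\C$ with
\[
 \re\kappa<0,\qquad\re(\kappa\omega)<0,\qquad\re(\kappa(1-Z))>0 .
\]
On $\operatorname{conv}\{1,a,a^2\}$, the function $|1-z|$ equals $q$ only at
$a$ and $a^2$. Since $|a^n|\le r^3$ for $n\ge3$, we have
$q':=\sup_{n\ge3}|1-a^n|<q$. Rescale $\kappa$ so that $|\kappa|\le1-q'/q$.

Let $0<b<1$ and $s=u(b)$. Give $Y=\C^2$ the norm whose unit ball is the closed
absolutely convex hull of the vectors $(f(a),f(b))$, where $f$ runs over the
nonempty products of the polynomials $(1-z^n)/q$. These vectors are bounded,
span $\C^2$, and are closed under coordinatewise multiplication. Thus $Y$ is a
Banach algebra. On its unitisation $\C\mathbf1\oplus_1Y$, let $T$ be
multiplication by $\mathbf1-(1-a,1-b)$. Then $T\in\cD_q$, and
\[
 \CR(T)\ge\|(I-S(T))\mathbf1\|=1+\frac q{1-r}\,\|(g(a),g(b))\|_Y .
\]
Consider $\Lambda(y_1,y_2)=y_1+\kappa|s|s^{-1}y_2$ as $b\uparrow1$. If $f$ has
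a factor with $n\ge3$, then $|\Lambda(f(a),f(b))|\le q'/q+|\kappa|\le1$.
Otherwise $f$ is a unimodular multiple of some $u^iv^j$. For $u$ and $v$ the
values of $\Lambda$ are $1+\kappa|s|$ and $1+2\kappa\omega|s|+O(|s|^2)$. For
$i+j\ge2$ they are $1+O(|s|^2)$, uniformly in $i,j$. Hence
$\|\Lambda\|\le1+O(|s|^2)$. On the other hand,
$\Lambda(g(a),g(b))=1+\kappa(1-Z)|s|+O(|s|^2)$. It follows that
$\|(g(a),g(b))\|_Y>1$ for $b$ close to $1$.
\end{proof}

\subsection{The upper bound}
In this subsection $\sqrt{8/3}\le q<\sqrt3$. Put $x=1-r^2\in(0,\frac16]$, so
that $q^2=3-2x$ and $2\cos\phi=1+x$. Define $\theta_1\in(\pi/2,2\pi/3)$ by
$-2\cos\theta_1=1-0.9x$.

\begin{lemma}[a convex identity]\label{lem:identity}
Let $\xi=e^{i\theta}$ with $\theta_1\le\theta\le2\pi/3$. There are nonnegative
numbers $\alpha,\beta,\gamma,\delta,\eta$, with sum $1$ and $\alpha+\beta<1$,
such that
\begin{equation}\label{eq:identity}
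 g=(\alpha u+\beta v)g+\gamma u+\delta v+\eta u^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $1-a=2-e^{i\phi}=qe^{-i\psi}$. Then $\sin\psi=q^{-1}\sin\phi<\frac12$,
because $q^2-4\sin^2\phi=x^2$. Thus $0<\psi<\pi/6$. Taking imaginary parts in
$qe^{i(\phi-\psi)}=2e^{i\phi}-e^{2i\phi}$ gives
\[
 \sin(\phi-\psi)=(1-x)\sin\psi<\tfrac12(1-0.9x)\le\sin(\theta-\tfrac\pi2).
\]
Together with $\theta\le2\pi/3$, this yields
\[
 0<\arg Z=\frac\pi2-\frac\theta2-\psi<\frac\theta2-\phi=\arg(\omega(1+\xi)).
\]
So $Z=\alpha+\beta\omega(1+\xi)$ with $\alpha,\beta>0$. Equivalently,
$\alpha u(\xi)+\beta v(\xi)=1$.

Hence $h=(1-\alpha u-\beta v)g$ is a polynomial of degree at most two in $u$.
It vanishes at $u=0$ and has linear coefficient $1-Z$. Define real numbers
$\gamma,\delta$ by $\gamma+2\omega\delta=1-Z$. Then
$h=\gamma u+\delta v+\eta u^2$ for some $\eta$, which is \eqref{eq:identity}.
Evaluation at $z=a$ shows that the five coefficients have sum $1$. In
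particular $\eta$ is real.

We have $\delta=\im Z/(2\sin\phi)>0$. Comparing the coefficients of $u^2$ gives
\[
 \frac\eta{2\omega-1}=\delta+\beta\Big(1-\frac1Z\Big).
\]
Both $(2\omega-1)^{-1}$ and $-1/Z$ have positive imaginary part, so $\eta>0$.
Finally, put $\tau=\cot(\theta/2)$, so that $Z=(2-e^{i\phi})(1+i\tau)/2$. Then
\begin{align*}
 2\gamma\sin\phi=2\im\big(e^{i\phi}(1-Z)\big)
 &=\sin2\phi-\tau(2\cos\phi-\cos2\phi)\\
 &=\tfrac12\Big((1+x)\sqrt{3-2x-x^2}-\tau(3-x^2)\Big).
\end{align*}
This is nonnegative, since $\tau^2\le(1+0.9x)/(3-0.9x)$ and
\[
 (3-0.9x)(1+x)^2(3-2x-x^2)-(1+0.9x)(3-x^2)^2=0.4x(3-9x-12x^2-x^3)>0 .
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~A(i)]
Let $T\in\cD_q$ and $\eps=1-r$. By Proposition~\ref{prop:lower} and
\eqref{eq:boundary}, it suffices to prove $\|S(T)\|\le q/\eps$ for
$\xi=e^{i\theta}$, $0<\theta\le\pi$. The identity
\[
 (\xi^n-z^n)S(z)=(1-z^n)+(\xi-1)\sum_{j=1}^{n-1}\xi^{n-1-j}(1-z^j)
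\]
and \eqref{eq:factor} show that this holds whenever, for some $n\ge1$,
\begin{equation}\label{eq:test}
 |1-\xi^n|\ge q+\eps\big(1+(n-1)|1-\xi|\big).
\end{equation}
In our range $1<dq/dr=2r/q<2$. Hence $q+\eps$ increases to $\sqrt3$, while
$q+c\eps$ decreases for each $c\ge2$. Evaluating at $q=\sqrt{8/3}$ gives
\begin{equation}\label{eq:numeric}
 q+\eps\le\sqrt3,\qquad q+c\eps\le1.633+0.0872\,c\quad(c\ge2).
\end{equation}

\emph{Case 1: $0<\theta\le1.2$.} Choose $n$ with
$t=n\theta\in[\pi-0.6\theta,\pi+0.4\theta]$. For \eqref{eq:test} it is enough
that $2\sin(t/2)\ge q+\eps(1+t-\theta)$. By concavity, we need only check this
at the vertices $(t,\theta)=(\pi,0)$, $(\pi+0.48,1.2)$ and $(\pi-0.72,1.2)$.
There the left-hand side is at least $2$, $1.94$ and $1.87$, respectively. By
\eqref{eq:numeric}, the right-hand side is at most $1.995$, $1.932$ and $1.827$.

\emph{Case 2: $1.2\le\theta\le\theta_1$.} We have
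\[
 (\xi^2-z^2)S(z)=\frac{\xi+1}2(1-z^2)+\frac{\xi-1}2(1-z)^2 .
\]
At $T$ this has norm at most
$q(\cos\frac\theta2+q\sin\frac\theta2)\le q\sqrt{1+q^2}\le2q$. So it suffices
that $2\sin\theta\ge q+2\eps$, and by concavity we check the endpoints. First,
$2\sin1.2>1.86>q+2\eps$. Second, since $\eps=x/(1+r)$ and $r>1-0.09$,
\[
 4\sin^2\theta_1-(q+2\eps)^2=x\Big(3.8-0.81x-\frac{4(q+\eps)}{1+r}\Big)
 \ge x\Big(3.665-\frac{4\sqrt3}{1.91}\Big)>0 .
\]

\emph{Case 3: $\theta_1\le\theta\le2\pi/3$.} Evaluating \eqref{eq:identity} at
$T$ gives
\[
 \|g(T)\|\le(\alpha+\beta)\|g(T)\|+1-\alpha-\beta .
\]
Thus $\|g(T)\|\le1$ and $\|S(T)\|\le|S(a)|\le q/\eps$.

\emph{Case 4: $2\pi/3\le\theta\le\pi$.} Here $|1-\xi|\ge\sqrt3\ge q+\eps$,
which is \eqref{eq:test} with $n=1$.
\end{proof}

\subsection{The endpoint $q=1$}
For $f$ absolutely continuous on $[0,1]$, put
$\|f\|_{AC}=|f(1)|+\int_0^1|f'|$.

\begin{proposition}\label{prop:AC}
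If $T\in\cD_1$, then $\|f(T)\|\le\|f\|_{AC}$ for every polynomial $f$.
\end{proposition}

\begin{proof}
A nonzero $\lambda\in\sigma(T)$ has $\re\lambda^n>0$ for all $n$, so
$\sigma(T)\subset[0,1]$. For $0<s<1$, the powers of $sI+(1-s)T$ are convex
combinations of powers of $T$, so this operator belongs to $\cD_1$. By
continuity we may therefore assume $\sigma(T)\subset(0,1]$.

Put $\pi_j(\alpha)=\prod_{i=1}^j(1-\alpha/i)$. For $1\le k<n$, the binomial
series for $(z^n)^{k/n}$ converges uniformly near $\sigma(T)$ and gives
\[
 I-T^k=\sum_{j\ge1}\frac k{nj}\,\pi_{j-1}(k/n)\,(I-T^n)^j .
\]
The numbers $t_j=\pi_j(1/n)$ decrease from $t_0=1$ to $0$, with
$t_{j-1}-t_j=t_{j-1}/(nj)\le1/n$. For fixed $k$, taking logarithms shows that
$\pi_j(k/n)=t_j^k(1+O(n^{-2}))$ uniformly in $j$. The $j$-th coefficient above
is thus $kt_{j-1}^{k-1}(t_{j-1}-t_j)(1+O(n^{-2}))$. Since $\|I-T^n\|\le1$, we
obtain
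\[
 \|f(T)-f(1)I\|\le\sum_{j\ge1}|f'(t_{j-1})|(t_{j-1}-t_j)+O(n^{-2}).
\]
These Riemann sums tend to $\int_0^1|f'|$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~A(ii) and (iii)]
Put $f_\lambda(z)=(\lambda-1)/(\lambda-z)$. Proposition~\ref{prop:AC} extends
to $f_\lambda$ for $|\lambda|>1$ by Taylor expansion, and then to
$\lambda\in\T\setminus\{1\}$ by continuity. For $\xi=e^{i\theta}$ with
$0<\theta\le\pi$, and $\psi=(\pi-\theta)/2$,
\[
 \|f_\xi\|_{AC}=1+\int_0^1\frac{2\sin(\theta/2)\,dz}{1-2z\cos\theta+z^2}
 =1+\frac\psi{\sin\psi}.
\]
The supremum over $\theta$ is $1+\pi/2$, so $\Phi_*(1)\le1+\pi/2$.

Conversely, let $T$ be multiplication by $z$ on $AC[0,1]$. From
$|f(z)|\le|f(1)|+\int_z^1|f'|$ we get
\[
 \|(1-z^n)f\|_{AC}\le\int_0^1nz^{n-1}|f|+\int_0^1(1-z^n)|f'|\le\|f\|_{AC}.
\]
So $T\in\cD_1$, and $f_\xi(T)1=f_\xi$ gives $\CR(T)\ge1+\pi/2$. This proves
(iii). Since $F(1)=2$, part (ii) follows from (iii) and
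Proposition~\ref{prop:lower}.
\end{proof}

\section{The sharp constant at each threshold}\label{sec:thresholds}

Fix an odd $m\ge3$ and let $\eps=Q_m-q\downarrow0$, so that $E=E_q$ is fixed.
Constants in this section depend only on $m$. For $d\in\mathcal I_m$ put
$A_d=Q_mn_+n_-/m$. By Lemma~\ref{lem:dist},
\[
 c_m=\max_{d\in\mathcal I_m}A_d\dist(\zeta_d,E).
\]
By \eqref{eq:npm}, for $z=\zeta_de^w$ and small $w$,
\begin{equation}\label{eq:expand}
 e^{\mp i\vartheta}(1-z^{n_\pm})=Q_m+n_\pm e^{\pm i\vartheta}w+O(|w|^2).
\end{equation}

\begin{proof}[Proof of Theorem~B(i)]
\emph{Step 1: localisation.} Let $T\in\cD_q\subset\cD_{Q_m}$ and
$|\lambda|>1$. Let $\zeta$ be a nearest point of $E_{Q_m}$ to $\lambda$, so
that $\|R(\lambda,T)\|\le\Phi_*(Q_m)/|\lambda-\zeta|$. If $\zeta\in E$, or if
$|\lambda-\zeta|\ge2\Phi_*(Q_m)\eps/c_m$, then
\[
 \dist(\lambda,E)\|R(\lambda,T)\|\le\Phi_*(Q_m)+c_m/\eps .
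\]
So we may assume $\zeta=\zeta_d$ and $\lambda=\zeta e^w$, with $\re w>0$ and
$w=O(\eps)$.

\emph{Step 2: the upper bound.} The polynomial
\[
 p(z)=\frac{n_-}me^{-i\vartheta}(1-z^{n_+})+\frac{n_+}me^{i\vartheta}(1-z^{n_-})
\]
satisfies $\|p(T)\|\le q$ and $p(\zeta e^w)=Q_m+A_dw+O(|w|^2)$. Hence
\[
 |p(\lambda)|-q\ge\eps-O(\eps^2),\qquad|p'(\lambda)|=A_d+O(\eps).
\]
Define polynomials $h_\lambda,k_\lambda$ by
$p(\lambda)-p(z)=(\lambda-z)h_\lambda(z)$ and
$h_\lambda(z)=p'(\lambda)+(\lambda-z)k_\lambda(z)$. Then
\begin{equation}\label{eq:split}
 R(\lambda,T)=p'(\lambda)\big(p(\lambda)-p(T)\big)^{-1}+k_\lambda(T)h_\lambda(T)^{-1}.
\end{equation}

We claim that the last term is $O(1)$. A zero $z_0$ of $h_\zeta$ satisfies
$p(z_0)=Q_m$, and $z_0\ne\zeta$ because $p'(\zeta)\ne0$. Suppose that both
numbers $|1-z_0^{n_\pm}|$ were at most $Q_m$. Strict convexity of the disc
would give $z_0^{n_\pm}=\zeta^{n_\pm}$, and coprimality would give
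$z_0=\zeta$. So one of them exceeds $Q_m$, and \eqref{eq:factor} bounds
$R(z_0,T)$ uniformly on $\cD_{Q_m}$. Therefore $h_\zeta(T)^{-1}=O(1)$. Since
$h_\lambda(T)=h_\zeta(T)+O(\eps)$, the claim follows.

Now \eqref{eq:split} gives $\|R(\lambda,T)\|\le A_d/\eps+O(1)$. As
$\dist(\lambda,E)=\dist(\zeta,E)+O(\eps)$, we obtain
$\Phi_*(q)\le c_m/\eps+O(1)$.

\emph{Step 3: the lower bound.} For $m=3$ use Theorem~A. Let $m\ge5$ and let
$d$ attain the maximum defining $c_m$. A value $d\ge\frac m2-1$ does worse than
$d=1$, so $2d\le m-3$. Since $\tan\vartheta\le2/m$, it follows that
$2d/m<1-\tan^2\vartheta$, that is,
\begin{equation}\label{eq:cone}
 \frac dm\cot\vartheta<\cot2\vartheta .
\end{equation}
By \eqref{eq:expand} and the inverse function theorem, there is
$a=\zeta_de^{-s}$ with $s=O(\eps)$ and $|1-a^{n_+}|=|1-a^{n_-}|=q$. It
satisfies $n_\pm\re(e^{\pm i\vartheta}s)=\eps+O(\eps^2)$, whence
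\[
 \re s=\frac\eps{A_d}+O(\eps^2),\qquad
 \frac{\im s}{\re s}\longrightarrow\frac dm\cot\vartheta .
\]
The triangle with vertices $1,a^d,a^{m-d}$ tends to the one with vertices
$1,e^{\pm2\pi i/m}$, whose half-angle at $1$ has tangent $\cot2\vartheta$. By
\eqref{eq:cone}, the point $a^m=1-ms+O(\eps^2)$ lies in the former triangle
for small $\eps$. Hence $\operatorname{conv}\{1,a,\dots,a^{m-1}\}$ is invariant
under multiplication by $a$, and so contains all powers of $a$. For $0\le j<m$
with $j\ne n_\pm$ we have $|1-\zeta_d^j|<Q_m$, so $|1-a^j|\le q$ for small
$\eps$. Thus $a\in\cD_q$, and
\[
 \Phi_*(q)\ge\frac{\dist(a/|a|,E)}{1-|a|}=\frac{c_m}\eps+O(1).\qedhere
\]
\end{proof}

\section{Displacement close to two}\label{sec:two}

\subsection{A sharp form of the factorisation estimate}
The triangle inequality in \eqref{eq:factor} loses the factor
$\sup_j\|T^j\|$. The next two lemmas remove this loss.

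\begin{lemma}[averaging lemma]\label{lem:average}
For each $\eta>0$ there are $n_0$ and $C$ with the following property. If
$n\ge n_0$, $\zeta$ is a root of unity of order $2n$, and $T\in\cD_2$, then
\[
 \frac1n\sum_{j=0}^{n-1}\zeta^{-j}T^j=G+H(I+T^n)
\]
for some operators with $\|G\|\le1+\eta$ and $\|H\|\le C$.
\end{lemma}

\begin{proof}
We work in the Banach algebra $\mathcal R=\C[z]/(z^n+1)$. Each class is
identified with its representative of degree less than $n$, and the norm is
$\|\cdot\|_1$. Choose $\ell$, necessarily coprime to $2n$, with
$\zeta^\ell=e^{i\pi/n}$, and put $U=z^\ell$. Then $U^n=-1$ and $\|U^j\|_1=1$.
Since $(z/\zeta)^n=1$ in $\mathcal R$,
\[
 P:=\frac1n\sum_{j<n}(z/\zeta)^j=\frac1n\sum_{j<n}e^{-i\pi j/n}U^j .
\]

\emph{Step 1: a family of contractions.} For $0<t<1$ put
\[
 b(U)=\frac12\Big(1+\frac{1-t}{1-tU}\Big)=\sum_{k\ge0}(1-t)t^k\,\frac{1+U^k}2 .
\]
In $\mathcal R$, each $1+U^k$ equals $1-z^e$ for some $1\le e\le2n$. So $b(U)$
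is the class of a convex combination $B$ of the polynomials $(1-z^e)/2$. In
particular $\|B(T)\|\le1$, $\|B\|_1\le1$ and $\deg B\le2n$. The quotient of
$B^L$ on division by $1+z^n$ has $\|\cdot\|_1$-norm at most $2L$.

For $|\rho|<1$ let $g=(1-|\rho|)(1-\rho b(U))^{-1}\in\mathcal R$. Summing over
$L$, we find that the contraction $(1-|\rho|)\sum_L\rho^LB(T)^L$ equals
$g(T)+H_0(I+T^n)$, with $\|H_0\|\le6/(1-|\rho|)$. It therefore suffices to
arrange that $\|g-P\|_1\le\eta/3$, with $|\rho|$ bounded away from $1$ as
$n\to\infty$.

\emph{Step 2: choice of parameters.} For $\delta,\Lambda>0$ put
\[
 s=\delta+i\pi,\qquad w=e^{s/n},\qquad t=e^{-\Lambda/n},\qquad\rho=1/b(w),
\]
where $b$ is regarded as a rational function. As $n\to\infty$, we have
$b(w)\to1+\frac s{2(\Lambda-s)}$. For fixed $\delta$ and large $\Lambda$, this
limit has modulus $1+\frac\delta{2\Lambda}+O(\Lambda^{-2})>1$. The identities
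\[
 b(w)-b(U)=\frac{t(1-t)(w-U)}{2(1-tw)(1-tU)},\qquad
 (w-U)^{-1}=\frac1{1-e^{-\delta}}\sum_{j<n}w^{-1-j}U^j
\]
give $g=a_0+a_1\frac1n\sum_{j<n}w^{-j}U^j$, where
\[
 a_0=\frac{2(1-|\rho|)b(w)(1-tw)}{1-t},\qquad
 a_1=\frac{n(1-tw)}{tw(1-e^{-\delta})}\,a_0 .
\]
As $n\to\infty$, these tend to $\delta/\Lambda+O(\Lambda^{-2})$ and
$\delta/(1-e^{-\delta})+O(\Lambda^{-1})$, respectively. Also
$\|\frac1n\sum_{j<n}w^{-j}U^j-P\|_1\le\delta$. To finish, choose $\delta$
small, then $\Lambda$ large, then $n_0$ large.
\end{proof}

\begin{lemma}\label{lem:ray}
Let $T\in\cD_q$ with $1\le q<2$, and let $\zeta$ be a root of unity of order
$2n$. Let $\xi=\zeta e^{iy/n}$, where $|y|\le\pi$ and
$\Delta:=2\cos(y/2)-q>0$. Then
\[
 \sup_{t\ge1}\|R(t\xi,T)\|\le K\,\frac n\Delta
\]
with $K=12$. Given $\eta>0$, one may take $K=1+\eta$ once $n$ is large enough
and $q$ is close enough to $2$, in terms of $\eta$ only.
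\end{lemma}

\begin{proof}
Since $|1-\xi^n|=q+\Delta$, \eqref{eq:factor} gives
$\|R(\xi,T)\|\le3n/\Delta$. The resolvent identity and \eqref{eq:neumann} give
$\|R(t\xi,T)\|\le4\|R(\xi,T)\|$. This proves the first assertion.

For the second, put $\lambda=t\xi$. By \eqref{eq:neumann} we may assume
$t-1\le3\Delta/n$. Then $\lambda=\zeta e^w$ with
$n|w|\le\kappa:=3(2-q)+2\arccos(q/2)$, and $\kappa\to0$ as $q\uparrow2$. As
$|1-\lambda^n|\ge|1-\xi^n|$, the operator $R_n=R(\lambda^n,T^n)$ has norm at
most $1/\Delta$. Moreover,
\[
 \|(I+T^n)R_n\|=\|(1+\lambda^n)R_n-I\|\le\frac{e^\kappa-1+\Delta}\Delta,\qquad
 \Big\|\frac1n\sum_{j<n}(\lambda^{-j}-\zeta^{-j})T^j\Big\|\le3(e^\kappa-1).
\]
Apply \eqref{eq:factor} and Lemma~\ref{lem:average} with $\eta/2$ in place of
$\eta$. We get
\[
 \|R(\lambda,T)\|\le\frac n\Delta\,e^\kappa
 \Big(1+\frac\eta2+(3+C)(e^\kappa-1)+C\Delta\Big).
\]
Since $\Delta\le2-q$, the assertion follows.
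\end{proof}

\subsection{Farey intervals}
From now on $q\uparrow2$ and $m=m(q)$. Write $q=2\cos\frac\pi{2\mu}$, so that
$m-2\le\mu<m$. Then
\begin{equation}\label{eq:mu}
 2-q\sim\frac{\pi^2}{4m^2},\qquad Q_m-q\sim\frac{\pi^2(m-\mu)}{2m^3}.
\end{equation}
Theorem~B(ii) is therefore equivalent to
\begin{equation}\label{eq:J}
 \Phi_*(q)\sim\frac{4m^2}\pi J,\qquad
 J:=\max\Big\{\frac43,\frac{15}{8(m-\mu)}\Big\}.
\end{equation}
Let $\cE$ be the set of reduced fractions with odd denominator less than $m$.
Thus $E_q=\{e^{2\pi ix}:x\in\cE\}$.

\begin{lemma}\label{lem:farey}
Every real $x\notin\cE$ lies in a closed interval with endpoints
$\frac{p-k}{M-d}$ and $\frac{p+k}{M+d}$, where $M,d$ are odd, $1\le d<m\le M$,
and $|pd-kM|=1$.
\end{lemma}

\begin{proof}
Place $x$ between consecutive Farey fractions of order $m-1$. Their determinant
is $\pm1$, and their denominators have sum at least $m$
\cite[Chapter~III]{HW}. The denominators cannot both be even. If both are odd,
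cut the interval at the mediant and keep a part containing $x$. In all cases
$x$ lies between some $k/d\in\cE$ and a fraction $h/b$, with $b$ even,
$b+d\ge m$ and $|hd-kb|=1$. The fractions $(h+2jk)/(b+2jd)$, $j\ge0$, tend
monotonically to $k/d\ne x$. So $x$ lies between those of indices $j$ and
$j+1$, for some $j$. Take $p=h+(2j+1)k$ and $M=b+(2j+1)d$.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:J}]
Take any sequence $q\uparrow2$, with operators $T\in\cD_q$ and points
$\lambda=|\lambda|e^{2\pi ix}$, $|\lambda|>1$. We pass to subsequences freely.
If $x\in\cE$, then $\dist(\lambda,E_q)\|R(\lambda,T)\|\le3$. So assume
$x\notin\cE$ and apply Lemma~\ref{lem:farey}.

\emph{Step 1: reduction to an arithmetic estimate.} Let $y$ be the signed
distance from $p/M$ to $x$, counted positively towards $(p+k)/(M+d)$. Put
$b_\pm=M\pm d$ and $\epsilon=\mu^{-2}-M^{-2}>0$. The endpoints are reduced
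fractions with even denominators $b_\pm$. Their distances from $x$ are
$t_\pm/b_\pm$, where $t_\pm=1/M\mp b_\pm y\ge0$. Define
\[
 \tau_\pm(y)=\frac{\mu^{-2}-t_\pm^2}{b_\pm}
 =\frac\epsilon{b_\pm}\pm\frac{2y}M-b_\pm y^2,\qquad
 \tau=\max\{\tau_+(y),\tau_-(y)\}.
\]
On our interval $\tau_+$ increases and $\tau_-$ decreases. Using the sign of
$y$, for which $b_\pm|y|\le1/M$, we obtain
\begin{equation}\label{eq:tau}
 \tau\ge\frac\epsilon{M+d}+\frac{|y|}M>0 .
\end{equation}
Apply Lemma~\ref{lem:ray} at the endpoint which realises $\tau$, with
$n=b_\pm/2$. There
\[
 \Delta=2\cos\frac{\pi t_\pm}2-2\cos\frac\pi{2\mu}\sim\frac{\pi^2}4\,b_\pm\tau .
\]
Put $D=\dist(p/M,\cE)$. Since
$\dist(\lambda,E_q)\le|\lambda|-1+2\pi(D+|y|)$, we get
\[
 \dist(\lambda,E_q)\|R(\lambda,T)\|\le3+(K+o(1))\,\frac4\pi\,\frac{D+|y|}\tau .
\]
Here $K=12$ in general, and $K=1$ if $M-d\to\infty$.

We have $|y|/\tau=O(m)$. For $M\le2m$ this is immediate from \eqref{eq:tau}.
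For $M>2m$, use $|y|\le1/(Mm)$ and $\tau\ge\epsilon/(2M)\ge3/(8m^2M)$. It thus
remains to prove that $W:=D/(m^2\tau)$ satisfies
\begin{equation}\label{eq:W}
 W\le(1+o(1))J,\qquad\text{and}\qquad W=o(J)\ \text{ if }M-d\text{ is bounded}.
\end{equation}
Let $l\ge1$ be least with $M-2ld<m$, so that $M-2ld\ge m-2d$. Comparing $p/M$
with $k/d$ and with $(p-2lk)/(M-2ld)$ gives
\begin{equation}\label{eq:D}
 D\le\frac1{Md},\qquad D\le\frac{2l}{M(M-2ld)}\quad\text{if }M>2ld .
\end{equation}

\emph{Step 2: the case $M/m\to L\in(1,\infty]$.} Here $M-d\to\infty$ and
$m^2\epsilon\to1-L^{-2}$. By \eqref{eq:tau}, $W\le(M+d)D/(m^2\epsilon)$. If
$d\to\infty$, then $(M+d)D\le2/d\to0$. If $d$ is constant, \eqref{eq:D} and
$2l\le M-m+2$ give
\[
 \limsup W\le\frac{\min\{1,L-1\}}{1-L^{-2}}\le\frac43 .
\]

\emph{Step 3: the case $M/m\to1$.} Assume $d/M\to\nu\in[0,1]$. Now
$\epsilon\sim2(M-\mu)/M^3$, so $M^2\epsilon\to0$. For fixed $\kappa\ge0$, the
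point $y_0=\kappa\epsilon$ eventually lies in our interval. By monotonicity,
$\tau\ge\min\{\tau_+(y_0),\tau_-(y_0)\}$, and
\[
 \frac M\epsilon\,\tau_\pm(y_0)\longrightarrow\frac1{1\pm\nu}\pm2\kappa .
\]
Take $2\kappa=\nu/(1-\nu^2)$ if $\nu<1$, and $\kappa$ arbitrarily large if
$\nu=1$. This gives $\epsilon/(M\tau)\le1-\nu^2+o(1)$, and hence
\[
 W\le\frac{(1-\nu^2+o(1))\,M^2D}{2(M-\mu)} .
\]
If $l\ge2$, then $2(l-1)d\le M-m$. So $\nu=0$ and $l\le M-\mu$, and
\eqref{eq:D} yields $W\le1+o(1)$. If $l=1$, then \eqref{eq:D} gives
$\limsup M^2D\le1/\max\{\nu,\frac12-\nu\}$. The function
$(1-\nu^2)/\max\{\nu,\frac12-\nu\}$ increases on $[0,\frac14]$, decreases on
$[\frac14,1]$, and equals $15/4$ at $\frac14$. Therefore
\[
 W\le\frac{15/8+o(1)}{m-\mu}\le(1+o(1))J .
\]
Finally, $M-d$ can be bounded only when $\nu=1$, and then $W=o(J)$. This proves
\eqref{eq:W}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~B(ii)]
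\emph{The first term.} Let $M=2m+1$ and $\xi=e^{2\pi i/M}$. The nearest point
of $E_q$ to $\xi$ is $1$. We always have $|1-\xi^k|\le Q_M$, and
$|1-\xi^k|>q$ requires $k>M(1-1/\mu)/2$. So Lemma~\ref{lem:damp} applies with
\[
 h=\frac{2(Q_M-q)}{M(1-1/\mu)}\sim\frac{3(2-q)}{2M}.
\]
It gives $\Phi_*(q)\ge(1+o(1))\,4\pi/(3(2-q))$.

\emph{The second term.} Choose $d\in\mathcal I_m$ with $d/m\to\frac14$. This is
possible by inclusion--exclusion. Indeed, an interval of length $\delta m$
contains $\delta\varphi(m)/2+O(2^{\omega(m)})$ integers coprime to $2m$, and
$\varphi(m)/2^{\omega(m)}\to\infty$. (Here $\varphi$ is Euler's function and
$\omega(m)$ counts prime divisors.) Put $\eps=Q_m-q$ and $\xi=\zeta_de^{it}$,
where
\[
 t\sin\vartheta=\frac\eps2\Big(\frac1{n_+}-\frac1{n_-}\Big),\qquad
 h=\frac\eps2\Big(\frac1{n_+}+\frac1{n_-}\Big)\sim\frac{32\eps}{15m}.
\]
We check that $|1-\xi^k|\le q+kh$. This is trivial if $kh\ge2-q$. Otherwise
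$k|t|\sin\vartheta<2-q\sim\vartheta^2$, so $k|t|<2\vartheta$ for large $m$. If
$k\not\equiv n_\pm\pmod m$, then $\xi^k$ is at angular distance at least
$4\vartheta$ from $-1$, and so $|1-\xi^k|\le q$. If $k\equiv n_\pm$, then
$k\ge n_\pm$, and \eqref{eq:npm} and concavity give
\[
 |1-\xi^k|-q=2\cos\Big(\vartheta\pm\frac{kt}2\Big)-q
 \le\eps\mp kt\sin\vartheta
 \le k\Big(\frac\eps{n_\pm}\mp t\sin\vartheta\Big)=kh .
\]
Since $t=O(\eps)=O(m^{-3})$, Lemma~\ref{lem:dist} gives
$\dist(\xi,E_q)\sim8\pi/m^2$. Lemma~\ref{lem:damp} now yields
$\Phi_*(q)\ge(1+o(1))\,15\pi/(4m\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~B(iii)]
By \eqref{eq:mu}, $m(Q_m-q)=O(2-q)$. So (ii) gives the assertion for $q$ near
$2$. Only finitely many values of $m$ remain. On each corresponding interval
$\Phi_*$ is finite, nondecreasing and at least $1$, and (i) applies at the
right endpoint.
\end{proof}

\subsection{Two consequences}\label{sec:cor}

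\begin{corollary}[the Beurling--Kato constant]
Let $\Psi(q)$ be the supremum of $\|\lambda(\lambda+A)^{-1}\|$ over
$\re\lambda>0$ and all $C_0$-semigroups with
$\sup_{t>0}\|I-e^{-tA}\|\le q$. Then $\Psi(q)\sim\pi/(2-q)$ as $q\uparrow2$.
\end{corollary}

\begin{proof}
Let $\lambda=\sigma+is$ with $\sigma>0$. The Laplace integral gives
$\sigma\|(\lambda+A)^{-1}\|\le3$. If $s\ne0$, put $h=\pi/(n|s|)$. As
$n\to\infty$, the Riemann sums $hR(e^{\lambda h},e^{-hA})$ converge strongly to
$(\lambda+A)^{-1}$. Lemma~\ref{lem:ray}, with $\zeta=e^{\pm i\pi/n}$ and $y=0$,
gives $|s|\,\|(\lambda+A)^{-1}\|\le(1+\eta)\pi/(2-q)$ for $q$ near $2$. This
proves the upper bound.

Conversely, put $h=(2-q)/(2\arcsin(q/2))$, so that $|1-e^{it}|\le q+ht$ for
$t>0$. The computation in Lemma~\ref{lem:damp} shows that the scalar
$A=h/(q-1)-i$ is admissible. Letting $\lambda\to i$ gives
$\Psi(q)\ge(q-1)/h\sim\pi/(2-q)$.
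\end{proof}

\begin{corollary}
There is an absolute constant $C$ such that
$\CR(T^{N(q)})\le Cm^2/(Q_m-q)$ for all $1\le q<2$ and $T\in\cD_q$, where
$m=m(q)$.
\end{corollary}

\begin{proof}
Put $N=N(q)$, and let $\lambda_j$ be the $N$-th roots of
$\eta\in\T\setminus\{1\}$. Partial fractions give
\[
 |\eta-1|\,\|R(\eta,T^N)\|\le\frac{|\eta-1|}N\sum_j\|R(\lambda_j,T)\|
 \le\Phi_*(q)\sum_{\xi\in E_q}\sum_j\frac{|\eta-1|}{N|\lambda_j-\xi|}.
\]
Each summand is at most $1$, since $\xi^N=1$. As the $\lambda_j$ are equally
spaced, the inner sum is $O(1+\log N)$. Now $\#E_q\le m^2$, and
$\log N=O(m)$ by Chebyshev's bound. Apply \eqref{eq:boundary} and
Theorem~B(iii).
\end{proof}

\section{Sampling without power boundedness}\label{sec:sampling}

Since \cite[Theorem~E]{Badea} is Theorem~C for power bounded operators, it
suffices to prove the following.

\begin{theorem}
If $\sup_{n\in\cN}\|I-T^n\|\le q<\alpha(\cN)$ and
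$\sigma(T)\cap\T\subset\{1\}$, then $T$ is power bounded.
\end{theorem}

\begin{proof}
Fix $q<q_1<\alpha(\cN)$. There are $B>\pi>\delta>0$ such that each
$0<|t|\le\delta$ admits $n\in\cN$ with
\begin{equation}\label{eq:escape}
 n|t|\le B,\qquad|1-e^{int}|>q_1 .
\end{equation}

\emph{Step 1: polynomial growth.} For $k\ge B/\delta$, taking $t=B/k$ gives
$n\in\cN$ with $q_1k/B<n\le k$. Hence there is $\gamma\in(0,1)$ such that every
$k\ge1$ admits $n\in\cN\cup\{1\}$ with $0\le k-n\le\gamma k$. Put
$A=\max\{3,\|T\|\}$. Iterating, for all $k,L\ge1$ we find an integer $k'$ with
\begin{equation}\label{eq:greedy}
 (1-\gamma^L)k\le k'\le k,\qquad\|T^{k'}\|\le A^L .
\end{equation}
Taking $L$ least with $\gamma^Lk<1$ gives $\|T^k\|\le Ak^\kappa$, where
$\kappa=\log A/\log(1/\gamma)$. Thus $\sigma(T)\subset\D\cup\{1\}$, and for
$0<\rho\le1$,
\[
 1\le M_\rho:=\sup_{j\ge0}\frac{\|T^j\|}{(1+\rho j)^\kappa}<\infty .
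\]
Below, $C$ denotes constants independent of $\rho$, $k$ and $L$.

\emph{Step 2: a difference estimate linear in $M_\rho$.} Choose $c>0$ so small
that $e^{cB}-1\le(q_1-q)/2$, and that all spectral points with
$|\arg\lambda|\ge\delta$ have modulus less than $e^{-c\delta}$. By
\eqref{eq:escape} and \eqref{eq:factor}, the points $\lambda=e^{s+it}$ with
$0<|t|\le\delta$ and $|s|\le c|t|$ lie outside $\sigma(T)$, and
\[
 \|R(\lambda,T)\|\le\frac C{|t|}\max_{j\le B/|t|}\|T^j\| .
\]
Fix $k>1/\delta$ and put $V=M_\rho(1+\rho k)^\kappa$, so that
$\|T^j\|\le V(1+j/k)^\kappa$ for all $j$. The last bound is at most $CV/|t|$
when $|t|\ge1/k$. On the circle $|\lambda|=e^{c/k}$, the Neumann series gives
$\|R(\lambda,T)\|\le CVk$.

Integrate $\lambda^k(1-\lambda)R(\lambda,T)$ over the contour around
$\sigma(T)$ made of the following pieces:
\begin{itemize}
\item the spirals $e^{-c|t|+it}$, $1/k\le|t|\le\delta$;
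\item the segments $e^{s\pm i/k}$, $|s|\le c/k$, and the arc $e^{c/k+it}$,
$|t|\le1/k$;
\item the arc $e^{-c\delta+it}$, $\delta\le|t|\le\pi$.
\end{itemize}
Their contributions have norm at most $CV\int_0^\infty e^{-ckt}\,dt$, $CV/k$
and $Ce^{-c\delta k}$, respectively. Hence
\begin{equation}\label{eq:diff}
 k\|T^k(I-T)\|\le CM_\rho(1+\rho k)^\kappa\qquad(k>1/\delta).
\end{equation}

\emph{Step 3: absorption.} With $C$ as in \eqref{eq:diff}, fix $L$ such that
$\gamma^L\le\min\{\frac12,\frac1{4C}\}$. For $k>2/\delta$, \eqref{eq:greedy}
and \eqref{eq:diff} give
\[
 \|T^k\|\le A^L+\sum_{j=k'}^{k-1}\|T^j(I-T)\|
 \le A^L+\tfrac12M_\rho(1+\rho k)^\kappa .
\]
Therefore $M_\rho\le\max\{2A^L,\max_{k\le2/\delta}\|T^k\|\}$. This bound does
not depend on $\rho$, and letting $\rho\downarrow0$ completes the proof.
\end{proof}

\end{document}
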